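\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[noadjust]{cite}
\allowdisplaybreaks

\newcommand{\bbE}{{\mathbb E}}
\newcommand{\GF}{{\rm GF}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\rmV}{{\rm V}}
\newcommand{\bc}{{\boldsymbol c}}
\newcommand{\bg}{{\boldsymbol g}}
\newcommand{\bv}{{\boldsymbol v}}
\newcommand{\bz}{{\boldsymbol z}}
\newcommand{\bU}{{\boldsymbol U}}
\newcommand{\bX}{{\boldsymbol X}}
\newcommand{\bY}{{\boldsymbol Y}}
\newcommand{\bZ}{{\boldsymbol Z}}
\newcommand{\bzeta}{{\boldsymbol\zeta}}
\newcommand{\bzero}{{\boldsymbol 0}}
\newcommand{\bone}{{\boldsymbol 1}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cX}{{\cal X}}
\newcommand{\cY}{{\cal Y}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{defin}{Definition}

\begin{document}
\title{A Short Finite-Blocklength Analysis of LDPC Codes in Point-to-Point and Multiple Access Communication}
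\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Liu and Effros that quantized coset low-density parity-check (LDPC) codes match the first- and second-order performance of i.i.d.\ random codes on the discrete memoryless point-to-point channel (PPC) and multiple access channel (MAC). One union bound over codeword differences treats any number of transmitters. One elementary inequality for the probability that a vector is a codeword replaces the asymptotic spectrum calculation, the minimum distance theorem, and the expurgation of the original proof. The inequality loses only a constant factor, so the argument also removes the $O(\log n)$ penalty of the original theorem. Under maximum likelihood decoding, LDPC codes with logarithmic degrees attain the third-order term of i.i.d.\ codes as well.
\end{abstract}

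\section{Introduction}
\IEEEPARstart{L}{ow}-density parity-check (LDPC) codes, introduced by Gallager~\cite{Gal63}, have sparse parity-check matrices and strongly dependent codewords. It is natural to ask what this structure costs at blocklength $n$ when decoding is optimal. Liu and Effros~\cite[Ths.~15 and 16]{LE} bound the cost, on the discrete memoryless point-to-point channel (PPC) and the two-transmitter multiple access channel (MAC), by a term $\log\alpha$ in the log size of the codebook. Here $\alpha$ compares the spectrum of the ensemble with that of a uniform random code. They then argue that $\log\alpha=O(\log n)$ after expurgation if the check degree is at least a sufficiently large multiple of $\log n$~\cite[App.~B--D]{LE}. Their main conclusion is that LDPC codes lose nothing in the first two orders. They ask whether the third-order loss is real~\cite[Sec.~V-A]{LE}.

This paper proves their theorem in two steps and shows that there is no third-order loss.
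\begin{enumerate}
\item The random coset makes the transmitted word and the channel output independent of the differences between codewords. A union bound over differences then gives a random coding union (RCU) bound for all numbers of transmitters at once.
\item The probability that a vector is a codeword is a linear combination of values of hypergeometric generating functions. These polynomials have only real zeros. Bounding their linear factors gives one inequality that serves for low and high weights alike.
\end{enumerate}
The second step is the main simplification. It uses no types, coefficient asymptotics, or Stirling estimates, and it assumes nothing about minimum distance. The only external results in the proof are the Berry--Esseen theorem and, for the MAC, its multivariate version and the Gaussian isoperimetric inequality.

We first review the earlier work on which the argument draws.

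Shulman and Feder~\cite{SF} introduce the comparison of a spectrum with that of a random code. Miller and Burshtein~\cite{MB} and Bennatan and Burshtein~\cite{BB} apply it to LDPC codes, treating low weights separately. Muramatsu and Miyake~\cite{MM} abstract this division as the $(\alpha,\beta)$-hash property. They verify it for sparse matrices with independent columns of logarithmic weight, and they use it to prove first-order coding theorems, including for the MAC~\cite{MMmac}. Our parameters $\alpha$ and $\beta$ follow theirs.

The RCU bound and the anti-concentration estimate that we use are due to Polyanskiy, Poor, and Verd\'u~\cite{PPV}. The third-order term $\frac12\log n$ for i.i.d.\ codes on nonsingular PPCs appears in~\cite{Pol}, and Tomamichel and Tan~\cite{TT} prove the matching converse. Tan and Kosut~\cite{TK} give a second-order achievable region for the MAC. Its third-order refinement in~\cite{LE} follows the source coding argument of~\cite{CEK}. Our passage from the RCU bound to the Gaussian approximation is a condensed form of these arguments.

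For Gallager's layered ensemble, Mosheiff et al.~\cite{MRRSW} and Silas~\cite{Silas} estimate codeword probabilities by Fourier analysis. Those estimates allow at least a polynomial factor in $n$, which is too much for a third-order result. That a hypergeometric variable is a sum of independent Bernoulli variables is due to Vatutin and Mikhailov~\cite{VM}; the derivation by differentiation that we include is not new (see, e.g.,~\cite[Lemma~4.4]{AH}). In the binary case, the resulting estimate is a Krawtchouk polynomial bound of the form proved differently by Harrow, Kolla, and Schulman~\cite{HKS}. Our contribution is to apply this factorization to the standard LDPC ensemble. We know of no proof of the theorem of~\cite{LE} other than the original one.

\begin{remark}\label{rmk:repair}
Three details of the statements in~\cite{LE} need repair.
\begin{itemize}
\item The constant in the finite-blocklength bound must be computed from conditional moments.
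\item On the MAC, the variance condition for the term $\frac12\log n$ must condition on the other input as well as on the output. The first two orders need no such change.
\item For binary codes on the MAC, the claim that the penalty is small fails when the check degrees are even.
\end{itemize}
Appendix~\ref{app:ex} gives a counterexample to each uncorrected version.
\end{remark}

Section~\ref{sec:def} fixes notation and defines the codes. Section~\ref{sec:rcu} treats arbitrary quantized coset ensembles, and Section~\ref{sec:ldpc} specializes to LDPC codes. The main results are Theorem~\ref{thm:rcu}, which gives the bounds of~\cite[Ths.~15 and 16]{LE} with their penalty $\log\alpha$, and Theorem~\ref{thm:ldpc}, which removes the penalty.

\section{Definitions and Notation}\label{sec:def}
\subsection{Notation}
Logarithms are natural, $[K]=\{1,\ldots,K\}$, and $1\{\cdot\}$ is an indicator. The letter $S$ always denotes a nonempty subset of $[K]$, with complement $S^c$. We write $x_S=(x_k:k\in S)$ for symbols, and $M_S=\prod_{k\in S}M_k$ and $\alpha_S=\prod_{k\in S}\alpha_k$ for code sizes and penalties. Vector inequalities are componentwise. The standard Gaussian density and complementary CDF are $\phi$ and $Q$. For a centered Gaussian vector $\bZ$ with covariance $\rmV$, let
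\[
Q_{\rm inv}(\rmV,\epsilon)=\{\bzeta:\Pr[\bZ\le\bzeta]\ge1-\epsilon\}.
\]
For $V>0$, let
\begin{equation}\label{eq:A}
A(V,T)=2\left(\frac{\ln2}{\sqrt{2\pi V}}+\frac{2C_0T}{V^{3/2}}\right),
\end{equation}
where $C_0$ is the Berry--Esseen constant, and let $A(0,T)=\infty$.

\subsection{Channel Model}
A discrete memoryless $K$-transmitter MAC is a transition law $W(y|x_1,\ldots,x_K)$ with a finite or countable output alphabet $\cY$. The PPC is the case $K=1$.

Fix a prime power $q$ and {\bf quantizers} $\delta_k:\GF(q)\to\cX_k$. Let $X_1,\ldots,X_K$ be the images under $\delta_1,\ldots,\delta_K$ of independent uniform field elements, and let $Y$ be the resulting output. Define the information densities
\[
i_S=\ln\frac{W(Y|X)}{P(Y|X_{S^c})}=\ln\frac{P(X_S|X_{S^c},Y)}{P(X_S)}.
\]
Let $I_S$, $V_S$, and $T_S$ be the mean, variance, and third absolute central moment of $i_S$, and let $\rmV$ be the covariance matrix of $(i_S)_S$.

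Let $v_S$ and $t_S$ be the variance and third absolute central moment of $i_S$ given $(X_{S^c},Y)$. The second expression for $i_S$ shows that $i_S\le K\ln q$ and $\Pr[i_S\le-u|X_{S^c},Y]\le e^{-u}$. Hence $v_S$ and $t_S$ are bounded, and $T_S<\infty$. Set
\[
\nu_S=1\{\bbE[v_S]>0\}.
\]
For the PPC, $\nu=1$ is the hypothesis $V^Y(P_X)>0$ of~\cite{LE}.

For $n$ independent copies $(\bX,\bY)$ of $(X,Y)$, let $L_S$ be the sum of the $n$ values of $i_S$. Let $\hat V_S$ and $\hat T_S$ be the averages of the $n$ values of $v_S$ and $t_S$, and put
\[
A_S=\min\{\sqrt n,\ A(\hat V_S,\hat T_S)\}.
\]

\subsection{Quantized Coset Codes}
\begin{defin}(Quantized coset ensemble)
Independently of the others, transmitter $k$ draws a random $r_k\times n$ matrix $H_k$ over $\GF(q)$, where $r_k\le n$. It then draws a uniformly random list $\bc_k(1),\ldots,\bc_k(M_k)$ of $M_k=q^{n-r_k}$ distinct {\bf active codewords} from $\ker H_k$, and an independent uniform {\bf coset vector} $\bv_k\in\GF(q)^n$. It sends its uniform message $m_k$ as $\delta_k(\bc_k(m_k)+\bv_k)$, with $\delta_k$ applied to each coordinate. The ensemble-average error probability under maximum likelihood (ML) decoding is $P_e$.
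\end{defin}

\begin{defin}(LDPC ensemble)
Take $n$ variable nodes with $\lambda$ sockets each and $r$ check nodes with at least $\rho$ sockets each, with $n\lambda$ sockets in total on each side. Match the two sets of sockets uniformly at random, and give the edges independent uniform labels from $\GF(q)\setminus\{0\}$. Entry $(j,i)$ of $H$ is the sum of the labels on the edges between check $j$ and variable $i$.
\end{defin}

When all check degrees equal $\rho$, this is the {\bf regular} ensemble of~\cite{LE}, with $r=n\lambda/\rho$. Allowing unequal check degrees costs nothing in the proof.

The {\bf difference set} of transmitter $k$ is
\[
\cD_k=\{\bc_k(m)-\bc_k(m_k):m\ne m_k\}.
\]
Given $H_k$, a nonzero $\bz\in\ker H_k$ lies in $\cD_k$ with probability $(M_k-1)/(|\ker H_k|-1)\le M_k/|\ker H_k|$. Thus
\begin{equation}\label{eq:diff}
\Pr[\bz\in\cD_k]\le\Pr[\bz\text{ is active}]\le\Pr[H_k\bz=\bzero].
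\end{equation}

\begin{defin}(Parameters $\alpha_k$ and $\beta$)
Fix {\bf exceptional sets} $\cB_k\subseteq\GF(q)^n\setminus\{\bzero\}$ and numbers $\alpha_k>0$ with
\begin{equation}\label{eq:alpha}
\Pr[\bz\in\cD_k]\le\alpha_kM_kq^{-n}\quad\text{for all }\bz\notin\cB_k.
\end{equation}
A {\bf rival} is a wrong message tuple $(m_k')$ whose likelihood is at least that of the true tuple. Let $\beta$ be the probability that some rival has $\bc_k(m_k')-\bc_k(m_k)\in\cB_k$ for some $k$.
\end{defin}

The penalty of~\cite{LE} is the maximum over nonzero types of the average number of active codewords of that type, divided by $(M_k-1)q^{-n}$ times the size of the type class. By coordinate symmetry, it equals
\begin{equation}\label{eq:LEalpha}
\max_{\bz\ne\bzero}\frac{\Pr[\bz\text{ is active}]}{(M_k-1)q^{-n}}.
\end{equation}
By \eqref{eq:diff}, this number is a valid $\alpha_k$ with $\cB_k=\emptyset$ and $\beta=0$.

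\section{RCU Bounds for Quantized Coset Codes}\label{sec:rcu}
\begin{thm}(Finite-blocklength bound and achievability for the PPC and MAC).\label{thm:rcu}
Every quantized coset ensemble satisfies, at every blocklength $n$,
\begin{equation}\label{eq:finite}
P_e\le\beta+\bbE\left[\min\left\{1,\sum_S\alpha_SM_S\frac{A_S}{\sqrt n}e^{-L_S}\right\}\right].
\end{equation}
Suppose that $V_S>0$ for all $S$, and fix $\epsilon\in(0,1)$. There are constants $b$ and $n_0$, depending only on the channel, the quantizers, and $\epsilon$, with the following property. If $n\ge n_0$, $\beta\le1/\sqrt n$, and some $\bzeta\in Q_{\rm inv}(\rmV,\epsilon)$ satisfies
\begin{equation}\label{eq:rate}
\ln M_S\le nI_S-\sqrt n\,\zeta_S+\frac{\nu_S}2\ln n-\ln\alpha_S-b
\end{equation}
for all $S$, then $P_e\le\epsilon$.
\end{thm}

With the penalty \eqref{eq:LEalpha}, the cases $K=1$ and $K=2$ are Theorems~15 and 16 of~\cite{LE}, corrected as in Remark~\ref{rmk:repair}. The variance hypotheses there imply $V_S>0$.

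The proof uses three classical facts.
\begin{enumerate}
\item[(F1)] (Berry--Esseen~\cite[Ch.~XVI.5]{Feller}.) Let $L$ be a sum of $n$ independent variables with average variance $V>0$ and average third absolute central moment $T$. The CDF of $(L-\bbE L)/\sqrt{nV}$ is everywhere within $C_0T/(V^{3/2}\sqrt n)$ of the standard Gaussian CDF.
\item[(F2)] (Multivariate Berry--Esseen~\cite{Raic}.) Take $n$ i.i.d.\ centered random vectors with finite third moment. Their sum divided by $\sqrt n$ and the centered Gaussian vector with the same covariance assign each convex Borel set probabilities that differ by at most $C/\sqrt n$, where $C$ depends only on the law of one summand. A singular covariance is handled by restricting to its range.
\item[(F3)] (Gaussian isoperimetry~\cite{Borell}.) If a Borel set has standard Gaussian measure at least $1-Q(u)$, then its closed Euclidean $h$-neighborhood has measure at least $1-Q(u+h)$.
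\end{enumerate}
For $K=1$, (F2) reduces to (F1), and we need (F3) only for half-lines, where it is trivial.

\begin{lem}(\cite[Lemma~47]{PPV}).\label{lem:47}
For $L$ as in (F1) and any real $\tau$,
\[
\bbE\left[e^{\tau-L}1\{L\ge\tau\}\right]\le\min\{1,A(V,T)/\sqrt n\}.
\]
\end{lem}

{\em Proof:} The bound $1$ is trivial, and it also holds when $V=0$. By (F1), each interval $[\tau+l\ln2,\tau+(l+1)\ln2)$ has probability at most $A(V,T)/(2\sqrt n)$. On this interval $e^{\tau-L}\le2^{-l}$. Sum over $l\ge0$.
\hfill$\blacksquare$

{\em Proof of Theorem~\ref{thm:rcu}:}

{\em Union bound.} Put $\bU_k=\bc_k(m_k)+\bv_k$. Given the codeword lists and the messages, the $\bU_k$ are independent and uniform, and the output depends only on them. Hence the inputs and output $(\bX,\bY)$ are $n$ independent copies of $(X,Y)$, and $(\bU,\bY),\cD_1,\ldots,\cD_K$ are mutually independent.

Let $\bar L_S$ be the value of $L_S$ when $\bX_S$ is replaced by an independent copy, and let
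\[
G_S=\Pr[\bar L_S\ge L_S\,|\,\bX,\bY].
\]
Condition on $(\bU,\bY)$. Exactly $q^{n|S|}G_S$ tuples $(\bz_k:k\in S)$ are such that replacing $\bU_k$ by $\bU_k+\bz_k$ for all $k\in S$ does not decrease the likelihood. An error not counted by $\beta$ requires that, for some $S$, one of these tuples has $\bz_k\in\cD_k\setminus\cB_k$ for all $k\in S$. By \eqref{eq:alpha} and independence, each tuple does so with probability at most $\alpha_SM_Sq^{-n|S|}$. Therefore
\begin{equation}\label{eq:rcu}
P_e\le\beta+\bbE\left[\min\left\{1,\sum_S\alpha_SM_SG_S\right\}\right].
\end{equation}

{\em Change of measure.} Given $(\bX_{S^c},\bY)$, the letters of $\bX_S$ are independent, and the law of $\bX_S$ is its prior law multiplied by $e^{L_S}$. Lemma~\ref{lem:47}, applied conditionally, gives for every $\tau$
\begin{align*}
\Pr[\bar L_S\ge\tau|\bX_{S^c},\bY]
&=\bbE[e^{-L_S}1\{L_S\ge\tau\}|\bX_{S^c},\bY]\\
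&\le e^{-\tau}A_S/\sqrt n.
\end{align*}
The copy is independent of $(\bX,\bY)$, so we may take $\tau=L_S$. This gives $G_S\le e^{-L_S}A_S/\sqrt n$ and proves \eqref{eq:finite}.

{\em Gaussian approximation.} If $\nu_S=1$, Chebyshev's inequality gives $\hat V_S\ge\bbE[v_S]/2$ outside an event of probability $O(1/n)$. Also, $\hat T_S$ is bounded, and $A_S\le\sqrt n$ always. So there is a constant $a$ such that, outside an event of probability $O(1/n)$, $A_S/\sqrt n\le an^{-\nu_S/2}$ for all $S$.

Set $\tau_S=\ln(a\alpha_SM_Sn^{-\nu_S/2})$. Outside that event, the minimum in \eqref{eq:finite} is at most
\[
1\{L_S<\tau_S\text{ for some }S\}+\sum_Se^{\tau_S-L_S}1\{L_S\ge\tau_S\}.
\]
By Lemma~\ref{lem:47}, now applied unconditionally, the sum has mean at most $\sum_SA(V_S,T_S)/\sqrt n$. By \eqref{eq:rate},
\[
\frac{nI_S-\tau_S}{\sqrt n}\ge\zeta_S+h,\qquad h=\frac{b-\ln a}{\sqrt n}.
\]
Applying (F2) to $((nI_S-L_S)/\sqrt n)_S$ therefore gives
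\begin{equation}\label{eq:gauss}
P_e\le1-\Pr[\bZ\le\bzeta+h\bone]+C_1/\sqrt n,
\end{equation}
where $C_1$ depends only on the channel and the quantizers.

Let $u=Q^{-1}(\epsilon)$ and $s=\max_S\sqrt{V_S}$, and choose $b=\ln a+2sC_1/\phi(u)$. The set $\{\bg:\rmV^{1/2}\bg\le\bzeta\}$ has standard Gaussian measure at least $1-Q(u)$. The rows of $\rmV^{1/2}$ have norm at most $s$, so the $(h/s)$-neighborhood of this set lies in $\{\bg:\rmV^{1/2}\bg\le\bzeta+h\bone\}$. By (F3) and \eqref{eq:gauss},
\[
P_e\le Q\left(u+\frac{2C_1}{\phi(u)\sqrt n}\right)+\frac{C_1}{\sqrt n}
=\epsilon-\frac{C_1}{\sqrt n}+O\left(\frac1n\right),
\]
which is at most $\epsilon$ for large $n$.
\hfill$\blacksquare$

\section{RCU Bounds for LDPC Codes}\label{sec:ldpc}
\begin{thm}(LDPC achievability without penalty).\label{thm:ldpc}
Suppose that $V_S>0$ for all $S$, and fix $\epsilon\in(0,1)$. There are constants $b$, $c$, and $n_0$, depending only on the channel, the quantizers, and $\epsilon$, with the following property. Let $n\ge n_0$, and let each transmitter use an LDPC ensemble with check degrees at least $c\ln n$. If $q=2$ and $K\ge2$, let each ensemble have a check of odd degree. If some $\bzeta\in Q_{\rm inv}(\rmV,\epsilon)$ satisfies
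\begin{equation}\label{eq:main}
\ln M_S\le nI_S-\sqrt n\,\zeta_S+\frac{\nu_S}2\ln n-b\quad\text{for all }S,
\end{equation}
then $P_e\le\epsilon$. In particular, some code in the ensemble has average error probability at most $\epsilon$.
\end{thm}

Everything that we need about the Tanner graph is in the next lemma. For $\bz\in\GF(q)^n$ of Hamming weight $w$, put
\[
\|\bz\|=\begin{cases}w,&q\ge3,\\ \min\{w,n-w\},&q=2.\end{cases}
\]

\begin{lem}\label{lem:spec}
In the LDPC ensemble, every $\bz$ satisfies
\begin{equation}\label{eq:spec}
\Pr[H\bz=\bzero]\le2\left(\frac{1+(q-1)e^{-\rho\|\bz\|/(2n)}}{q}\right)^{r}.
\end{equation}
Consequently, for each $\eta>0$ there are $\sigma,c,n_0>0$, depending only on $q$ and $\eta$, such that if $n\ge n_0$, $\eta n\le r\le n$, and $\rho\ge c\ln n$, then
\begin{align}
\Pr[H\bz=\bzero]&\le3q^{-r}\quad\text{if }\|\bz\|>\sigma n,\label{eq:high}\\
\sum_{1\le\|\bz\|\le\sigma n}\Pr[H\bz=\bzero]&\le1/n.\label{eq:low}
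\end{align}
\end{lem}

{\em Proof:} See Appendix~\ref{app:spec}.

{\em Proof of Theorem~\ref{thm:ldpc}:} We have $I_{\{k\}}<\ln q$, since equality would force $i_{\{k\}}=\ln q$ almost surely. Every $\bzeta\in Q_{\rm inv}(\rmV,\epsilon)$ has $\zeta_S\ge\sqrt{V_S}\,Q^{-1}(\epsilon)$. Thus \eqref{eq:main} gives $\ln M_k\le nI_{\{k\}}+O(\sqrt n)$, and so $r_k\ge\eta n$ for a constant $\eta>0$ and all large $n$.

Take $\sigma$ and $c$ from Lemma~\ref{lem:spec}, and let
\[
\cB_k=\{\bz\ne\bzero:\|\bz\|\le\sigma n\}.
\]
By \eqref{eq:diff} and \eqref{eq:high}, we may take $\alpha_k=3$. By \eqref{eq:diff} and \eqref{eq:low}, the differences with $1\le\|\bz\|\le\sigma n$ contribute at most $K/n$ to $\beta$.

The only other exceptional difference is $\bz=\bone$ when $q=2$. If some check has odd degree, then $\bone$ is never a codeword. Otherwise $K=1$, and by the Bhattacharyya bound $\bone$ produces a rival with probability at most
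\[
\Big(\sum_y\sqrt{W(y|\delta(0))\,W(y|\delta(1))}\Big)^n.
\]
This is exponentially small, because $V>0$ forces the two output distributions to differ. Hence $\beta\le1/\sqrt n$ for large $n$. Apply Theorem~\ref{thm:rcu} and increase its constant $b$ by $K\ln3$.
\hfill$\blacksquare$

\begin{cor}\label{cor:ppc}
On a PPC with $V>0$, for every $\epsilon\in(0,1)$ and all large $n$, some regular LDPC ensemble contains a code with average error probability at most $\epsilon$ and
\[
\ln M\ge nI-\sqrt{nV}\,Q^{-1}(\epsilon)+\frac\nu2\ln n-O(1).
\]
The same holds for an LDPC ensemble whose degrees are all $O(\log n)$ and whose check degrees differ by at most one.
\end{cor}

{\em Proof:} Take the least $r$ for which $M=q^{n-r}$ satisfies \eqref{eq:main} with $\zeta=\sqrt V\,Q^{-1}(\epsilon)$. This rounding costs at most $\ln q$. For a regular ensemble, take $(\lambda,\rho)=(r,n)$. For a sparse one, take $\lambda=\lceil c\ln n\rceil$ and divide the $n\lambda$ sockets as evenly as possible among the $r\ge\eta n$ checks.
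\hfill$\blacksquare$

\begin{remark}
Theorem~\ref{thm:ldpc} covers every regular ensemble with $\rho\ge c\ln n$ that meets its rate and parity conditions. The choices in Corollary~\ref{cor:ppc} serve only to reach a prescribed $r$, which the constraint $r=n\lambda/\rho$ may forbid for small $\rho$. The same choices work for each transmitter of a MAC. When $q=2$, moving one socket between two checks supplies an odd degree if one is needed.
\end{remark}

\begin{remark}
Suppose that the PPC has finite alphabets, that $\nu=1$, and that the quantizer realizes a capacity-achieving input distribution attaining the $\epsilon$-dispersion. Then Corollary~\ref{cor:ppc} meets the converse of~\cite{TT} to within $O(1)$. This answers the question in~\cite[Sec.~V-A]{LE}.
\end{remark}

\begin{remark}
Inequality \eqref{eq:rcu} also yields error exponents. For $\theta\in[0,1]$, use $\min\{1,x\}\le x^\theta$ and bound $G_S$ by the mean of the likelihood ratio raised to the power $1/(1+\theta)$, as in~\cite[Sec.~5.6]{Gal68}. This gives
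\[
P_e\le\beta+\sum_S\min_{0\le\theta\le1}(\alpha_SM_S)^\theta F_S(\theta)^n,
\]
where
\[
F_S(\theta)=\sum_{x_{S^c},y}P(x_{S^c})\Big[\sum_{x_S}P(x_S)W(y|x)^{\frac1{1+\theta}}\Big]^{1+\theta}.
\]
With the penalty \eqref{eq:LEalpha}, this is~\cite[Th.~4]{LE}. For $q\ge3$ and under the hypotheses of Lemma~\ref{lem:spec}, expurgating the codes of minimum distance at most $\sigma n$ gives $\beta=0$ and $\alpha_k=4$, so the rate offset is $O(1/n)$. We do not treat the separate setting of~\cite[Sec.~III-A]{LE}, in which several transmitters share one graph.
\end{remark}

\section{Summary and Conclusions}
The finite-blocklength theorem for quantized coset LDPC codes follows from a union bound over codeword differences and the inequality \eqref{eq:spec}. The first reduces the PPC and the MAC to the standard analysis of i.i.d.\ codes (Theorem~\ref{thm:rcu}). The second shows that, for logarithmic degrees, the reduction costs a factor of $3$ in each code size and $O(1/n)$ in error probability (Theorem~\ref{thm:ldpc}). LDPC codes under ML decoding therefore attain the i.i.d.\ achievability bounds through the third order, without expurgation.

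\appendices
\section{Proof of Lemma~\ref{lem:spec}}\label{app:spec}
Let $\bz$ have weight $w$, and put
\[
t=-\frac1{q-1},\qquad\gamma=e^{-\rho\|\bz\|/(2n)}.
\]

\subsection{Expansion Over Sets of Checks}
Let $\pi_d$ be the probability that $d$ independent uniform nonzero field elements sum to zero. Then $\pi_0=1$ and $\pi_{d+1}=(1-\pi_d)/(q-1)$, so $\pi_d=(1+(q-1)t^d)/q$. Given the graph, the checks are satisfied independently, and a check with $d$ edges to the support of $\bz$ is satisfied with probability $\pi_d$. Multiplying over the checks and expanding gives
\begin{equation}\label{eq:expand}
\Pr[H\bz=\bzero]=q^{-r}\sum_{J\subseteq[r]}(q-1)^{|J|}\,\bbE[t^{d_J}],
\end{equation}
where $d_J$ counts the edges between $J$ and the support of $\bz$.

The variable $d_J$ is hypergeometric. Of the $N=n\lambda$ variable sockets, $N_1=w\lambda$ are marked, and $J$ samples $N_2$ sockets without replacement, where $N_2\ge\rho|J|$ and $N-N_2\ge\rho(r-|J|)$. The formulas for the hypergeometric mean and variance give
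\begin{align}
\bbE[d_J]&=N_2\frac wn\ge\frac{\rho w}n|J|,\label{eq:mean}\\
\Var[d_J]&\ge\frac wn\Big(1-\frac wn\Big)\frac{N_2(N-N_2)}N\nonumber\\
&\ge\frac{\rho\min\{w,n-w\}}{4n}\min\{|J|,r-|J|\}.\label{eq:var}
\end{align}

\subsection{Factorization}
The polynomial $\bbE[x^{d_J}]$ is a positive multiple of
\[
f(x)=\sum_l\binom{N_1}l\binom{N-N_1}{N_2-l}x^l.
\]
By Leibniz's rule, the derivative of order $N_2$ of $(1+y)^{N_1}y^{N-N_1}$ equals
\[
N_2!\,(1+y)^{N_1}y^{N-N_1-N_2}f\Big(\frac y{1+y}\Big).
\]
By Rolle's theorem, this derivative has only real zeros. So $f$ has only real zeros, and none is positive. It follows that
\[
\bbE[x^{d_J}]=\prod_l(1-p_l+p_lx)
\]
for some $p_l\in(0,1]$. This is the generating function of a sum of independent Bernoulli variables, so $\sum_lp_l=\bbE[d_J]$ and $\sum_lp_l(1-p_l)=\Var[d_J]$.

If $q\ge3$, then $|t|\le\frac12$ and $|1-p+pt|\le1-p/2\le e^{-p/2}$. By \eqref{eq:mean},
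\[
|\bbE[t^{d_J}]|\le e^{-\bbE[d_J]/2}\le\gamma^{|J|}.
\]
If $q=2$, then $t=-1$ and $|1-2p|=\sqrt{1-4p(1-p)}\le e^{-2p(1-p)}$. By \eqref{eq:var},
\[
|\bbE[t^{d_J}]|\le e^{-2\Var[d_J]}\le\gamma^{|J|}+\gamma^{r-|J|}.
\]
In both cases, the binomial theorem turns \eqref{eq:expand} into \eqref{eq:spec}.

\subsection{High and Low Weights}
Choose $\sigma\in(0,\frac12)$ with $\sigma\ln(eq/\sigma)\le\eta/8$, and let $c=\max\{4/\sigma,24/\eta\}$.

If $\|\bz\|>\sigma n$, then $\gamma\le n^{-2}$, so \eqref{eq:spec} is at most $2q^{-r}e^{q/n}$. This proves \eqref{eq:high} for large $n$.

For $x\ge0$,
\[
\frac{1+(q-1)e^{-x}}q\le\frac{1+e^{-x}}2\le e^{-\min\{x,1\}/4}.
\]
So when $\|\bz\|=l$, \eqref{eq:spec} is at most
\[
2e^{-\eta\rho l/8}+2e^{-\eta n/4}\le2n^{-3l}+2e^{-\eta n/4}.
\]
At most $2\binom nlq^l\le2(qn)^l$ vectors have $\|\bz\|=l$, and at most $2(eq/\sigma)^{\sigma n}\le2e^{\eta n/8}$ have $\|\bz\|\le\sigma n$. The sum in \eqref{eq:low} is therefore at most
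\[
4\sum_{l\ge1}(q/n^2)^l+4e^{-\eta n/8},
\]
which is below $1/n$ for large $n$.
\hfill$\blacksquare$

\section{Examples for Remark~\ref{rmk:repair}}\label{app:ex}
These examples are not used in the proofs above. The first two rely on the fact that, on the binary erasure channel (BEC), the optimal third-order term is $O(1)$~\cite[Th.~53]{PPV}.

\subsection{Conditional Moments}
The finite-blocklength bound in~\cite{LE} has the constant $A(V_S,T_S)$ in place of $A_S$. Let $K=1$ and $q=4$, with $\delta$ two-to-one onto $\{0,1\}$. Let the channel erase with probability $\frac12$ and flip with small probability $\xi>0$, so that $\nu=1$. For $r<n$ and $(\lambda,\rho)=(nr,n^2)$, inequality \eqref{eq:spec} shows that the penalty \eqref{eq:LEalpha} is at most $4$ for large $n$.

Fix $n$ and $r$. Both the bound with the constant $A(V,T)$ and the least error probability of a size-$M$ code are continuous at $\xi=0$. If that bound held for all small $\xi>0$, it would hold for the BEC. The Gaussian approximation step of Theorem~\ref{thm:rcu} would then give a third-order term $\frac12\ln n$ on the BEC, a contradiction.

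\subsection{Conditioning on the Other Input}
Let $q=4$. Transmitter~1 sends a uniform bit through a BEC with erasure probability $\frac12$ and outputs labeled $0,1,2$. Transmitter~2 sends two uniform bits. The first is added modulo $3$ to the BEC output, and the second is observed through a binary symmetric channel with crossover probability $0.1$.

All three information densities have positive variance given $Y$ alone, as~\cite{LE} requires, but $\nu_{\{1\}}=0$. A receiver that is told the second message faces a BEC, so every code has
\[
\ln M_1\le nI_{\{1\}}-\sqrt{nV_{\{1\}}}\,Q^{-1}(\epsilon)+O(1).
\]
When transmitter~2 has a small positive rate, the other two constraints in \eqref{eq:rate} are slack. Since $\alpha_1\le4$ for the degrees of the preceding example, the first constraint cannot contain $\frac12\ln n$.

\subsection{Even Check Degrees}
Let $q=K=2$, and let $Y$ be $X_1\oplus X_2$ observed through a binary symmetric channel. If all check degrees are even, then $\bone\in\ker H_k$ for both $k$. Under the hypotheses of Lemma~\ref{lem:spec}, $\bbE|\ker H_k|\le3M_k+3$. For $M_k\ge2$, Jensen's inequality gives
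\[
\Pr[\bone\in\cD_k]\ge\frac{M_k-1}{3M_k+2}\ge\frac18.
\]
Hence the penalty \eqref{eq:LEalpha} is exponentially large, and expurgation by minimum distance cannot remove $\bone$. Adding $\bone$ to both codewords leaves the output distribution unchanged, so $P_e\ge\frac12\cdot\frac1{64}$ however small the positive rates are. The parity condition in Theorem~\ref{thm:ldpc} therefore cannot be dropped.

\begin{thebibliography}{99}
\bibitem{Gal63} R.~G. Gallager, \emph{Low-Density Parity-Check Codes}. MIT Press, 1963.
\bibitem{LE} Y.~Liu and M.~Effros, ``Finite-blocklength and error-exponent analyses for LDPC codes in point-to-point and multiple access communication,'' arXiv:2005.06428, 2020.
\bibitem{SF} N.~Shulman and M.~Feder, ``Random coding techniques for nonrandom codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~45, no.~6, 1999.
\bibitem{MB} G.~Miller and D.~Burshtein, ``Bounds on the maximum-likelihood decoding error probability of low-density parity-check codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~47, no.~7, 2001.
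\bibitem{BB} A.~Bennatan and D.~Burshtein, ``On the application of LDPC codes to arbitrary discrete-memoryless channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, no.~3, 2004.
\bibitem{MM} J.~Muramatsu and S.~Miyake, ``Hash property and coding theorems for sparse matrices and maximum-likelihood coding,'' arXiv:0801.3878, 2008.
\bibitem{MMmac} J.~Muramatsu and S.~Miyake, ``Construction of multiple access channel codes based on hash property,'' arXiv:1210.6719, 2012.
\bibitem{PPV} Y.~Polyanskiy, H.~V. Poor, and S.~Verd\'u, ``Channel coding rate in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~5, 2010.
\bibitem{Pol} Y.~Polyanskiy, ``Channel coding: Non-asymptotic fundamental limits,'' Ph.D. dissertation, Princeton University, 2010.
\bibitem{TT} M.~Tomamichel and V.~Y.~F. Tan, ``A tight upper bound for the third-order asymptotics for most discrete memoryless channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~11, 2013.
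\bibitem{TK} V.~Y.~F. Tan and O.~Kosut, ``On the dispersions of three network information theory problems,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~2, 2014.
\bibitem{CEK} S.~Chen, M.~Effros, and V.~Kostina, ``Lossless source coding in the point-to-point, multiple access, and random access scenarios,'' arXiv:1902.03366, 2019.
\bibitem{MRRSW} J.~Mosheiff, N.~Resch, N.~Ron-Zewi, S.~Silas, and M.~Wootters, ``LDPC codes achieve list decoding capacity,'' arXiv:1909.06430, 2019.
\bibitem{Silas} S.~Silas, ``The list size of random linear and LDPC codes at capacity,'' arXiv:2609.06570, 2026.
\bibitem{VM} V.~A. Vatutin and V.~G. Mikhailov, ``Limit theorems for the number of empty cells in an equiprobable scheme for group allocation of particles,'' \emph{Theory Probab. Appl.}, vol.~27, no.~4, 1982.
\bibitem{AH} K.~Adler and S.~Haber, ``The number of $k$-factors of a random regular graph,'' arXiv:2611.24593, 2026.
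\bibitem{HKS} A.~W. Harrow, A.~Kolla, and L.~J. Schulman, ``Dimension-free $L_2$ maximal inequality for spherical means in the hypercube,'' arXiv:1209.4148, 2012.
\bibitem{Feller} W.~Feller, \emph{An Introduction to Probability Theory and Its Applications}, vol.~II, 2nd ed. Wiley, 1971.
\bibitem{Raic} M.~Rai\v{c}, ``A multivariate Berry--Esseen theorem with explicit constants,'' \emph{Bernoulli}, vol.~25, no.~4A, 2019.
\bibitem{Borell} C.~Borell, ``The Brunn--Minkowski inequality in Gauss space,'' \emph{Invent. Math.}, vol.~30, 1975.
\bibitem{Gal68} R.~G. Gallager, \emph{Information Theory and Reliable Communication}. Wiley, 1968.
\end{thebibliography}

\end{document}
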